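\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Lemma]{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\tP}{\check{\mP}}
\newcommand{\Pd}{|\mathcal{O}_{\mP^2}(d)|}
\newcommand{\Si}{\Sigma}
\newcommand{\lSi}{\overline{\Sigma}}
\newcommand{\tSi}{\widetilde{\Sigma}}
\newcommand{\Aux}{\mathrm{Aux}}
\DeclareMathOperator{\mult}{mult}

\title{On the class of the stratum of plane curves with two multiple points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of Kerner's product formula for the cohomology class of the lifted stratum of plane curves with two ordinary multiple points.

Two auxiliary points are added to the parameters. This does not change the cohomology, and it turns the stratum into an intersection of coordinate hyperplanes, whose degrees are the factors of the formula. No residual intersections, flat limits or sheaves of principal parts are needed. The proof also gives the exact range of validity of the formula.
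\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setup and the problem}
The ground field is $\mC$. A plane curve of degree $d$ is given by a form $f$, i.e. by a point of the projective space $\Pd$. For $p\ge q\ge1$ let $\Si_{p,q}\subset\Pd$ be the set of curves with exactly two singular points, both ordinary, of multiplicities $p+1$ and $q+1$. The enumerative problem asks for the degree of the closure $\lSi_{p,q}$.

It is convenient to keep track of the two points and of a line through them. Put
\[
\Aux=\{(x,y,l)\mid l(x)=l(y)=0\}\subset\mP^2_x\times\mP^2_y\times\tP^2_l .
\]
For any $p,q\ge0$ the {\it lifted stratum} is the following subvariety of $\Aux\times\Pd$:
\[
\tSi_{p,q}=\overline{\{(x,y,l,f)\mid x\ne y,\ \mult_xf\ge p+1,\ \mult_yf\ge q+1\}} .
\]
Its cohomology class determines $\deg\lSi_{p,q}$. The difficulty lies in taking the closure. Over the diagonal $x=y$ the conditions at $y$ follow from those at $x$, so the obvious equations do not define $\tSi_{p,q}$.

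\subsection{The known results}\label{SecKnown}
We list the works closest to this note.
\begin{itemize}
\item Kerner \cite[Theorems 4.1, 4.2]{Ker} proved that $\tSi_{p,q}$ is a projective bundle over $\Aux$, and wrote its class as a product of linear factors for $d\ge p+q+2$. He finds the equations over the diagonal as a flat limit, by computing syzygies. The conditions at $y$ are imposed one at a time, and each time the residual divisors are identified and subtracted with their multiplicities. The formula is the base case to which he reduces the other linear singularity types.

\item Earlier, Vainsencher \cite{Vain} gave a general formula for divisors with a sequence of (possibly infinitely near) multiple points. It is a product of top Chern classes of sheaves of relative principal parts on iterated blowups of diagonals. For two points in the plane the Chern roots are Kerner's factors, so this is another route to the theorem, and the shortest earlier one known to us. On this route one constructs the sheaves and their sections, proves transversality also along the exceptional divisor, and computes the roots by filtering the relative cotangent bundle.

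\item For singularities of small total codimension many numbers are computed in \cite{KP}, \cite{Kaz} and \cite{BM}. The existence of universal polynomials for arbitrary types is proved in \cite{LT} and \cite{Ren}.
\end{itemize}

\subsection{Our results}
We prove Kerner's two theorems for all $p\ge q\ge0$ and $d\ge p+q+1$ (Theorem \ref{ThmMain}). This bound is sharp. The reduction of other singularity types to this case is not discussed here.

The idea is to complete $y$ to a coordinate triangle with $l$ as a side. The forms of multiplicity at least $p+1$ at $x$ then have an explicit basis, which does not degenerate when $x=y$, and $\tSi_{p,q}$ is spanned by a part of this basis. This has the following advantages.
\begin{itemize}
\item The diagonal needs no separate study. There is nothing to subtract and no intersection multiplicity to compute.
\item Transversality is immediate, since the equations are coordinates.
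\item Each factor of the formula is the degree of one equation. The only intersection theory used is B\'ezout's theorem.
\end{itemize}

The ingredients are not new. Expanding a form in powers of the equation of a line underlies Hirschowitz's Horace method \cite{Hir}. Passing to a bundle of affine spaces is a standard variant of the splitting principle. Auxiliary points are used in \cite{Ker} to write down derivatives and their classes. There they may fall into special position, which produces residual pieces. What we add is the combination that removes all the residual pieces.

\subsection{Contents of the paper}
Standard facts are recalled in \S\ref{SecNotions}. The coordinates are constructed in \S\ref{SecMethod}, and the theorem is deduced in \S\ref{SecTwo}. The rest is not needed for the proof: in \S\ref{SecCollision} and \S\ref{SecChip} two more results of \cite{Ker} are read off from the same coordinates, and the Appendix contains numerical checks.

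\section{Some notions and auxiliary facts}\label{SecNotions}

\subsection{Notations}
A point of a projective space and a non-zero vector representing it are denoted by the same small letter: $x,y,l,f,\dots$. The capital letter $X,Y,L,F,\dots$ denotes the hyperplane class of this space, and any pullback of it. Cohomology has integer coefficients. We abbreviate
\[
E=X+Y-L .
\]

\subsection{Homogeneous functions}
Let $W$ be a smooth locally closed subvariety of a product of projective spaces. A {\it homogeneous function} on $W$ is a regular function $\varphi$ of the vectors $x,y,\dots$ representing the points of $W$, which is homogeneous of some degrees $k_x,k_y,\ldots\in\mathbb{Z}$ in these vectors. In other words, $\varphi$ is a section of $\mathcal{O}(k_x,k_y,\dots)|_W$. The first Chern class of this line bundle is
\[
\deg\varphi:=k_xX+k_yY+\cdots .
\]
We use two standard facts. Neither requires compactness.
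\begin{itemize}
\item[(A)] If $\varphi$ has no zeros, then the line bundle is trivial, so $\deg\varphi=0$ in $H^2(W)$.
\item[(B)] (B\'ezout, cf. \cite[\S14.1, \S19.1]{Ful}.) Let $W$ be closed in a smooth locally closed subvariety $A$ of the product. If homogeneous functions $\varphi_1,\dots,\varphi_n$ on $W$ cut out $Z\subset W$ transversally, then $[Z]=[W]\prod_k\deg\varphi_k$ in $H^*(A)$.
\end{itemize}
Transversality certainly holds if $W$ is a projective bundle and the $\varphi_k$ are independent linear forms on every fibre.

The variety $\Aux$ is a $\mP^1\times\mP^1$-bundle over $\tP^2_l$, so it is smooth and irreducible. Its equations $l(x)$, $l(y)$ are transversal (differentiate in $x$ and in $y$). Hence
\begin{equation}\label{EqAux}
[\Aux]=(L+X)(L+Y).
\end{equation}

\subsection{Curves with one multiple point}
Let $d\ge p+1$ and
\[
M=\{(x,y,l,f)\mid\mult_xf\ge p+1\}\subset\Aux\times\Pd .
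\]
By Euler's identity $M$ is defined by the vanishing at $x$ of the $\binom{p+2}{2}$ partial derivatives of $f$ of order $p$. They are linear in $f$. They are independent for every $x$, because multiplicity at least $p+1$ at $(1:0:0)$ means the absence of exactly $\binom{p+2}{2}$ monomials. Thus $M$ is a projective bundle over $\Aux$, and by (B)
\begin{equation}\label{EqOne}
[M]=\big(F+(d-p)X\big)^{\binom{p+2}{2}}\in H^*(\Aux\times\Pd).
\end{equation}

\section{The method}\label{SecMethod}

\subsection{Two auxiliary points}
Add a point $u\ne y$ on the line and a point $v$ off the line:
\[
\Aux'=\{(x,y,l,u,v)\mid (x,y,l)\in\Aux,\ \ u\in l\setminus\{y\},\ \ v\in\mP^2\setminus l\}.
\]
The projection $\Aux'\to\Aux$ is Zariski locally trivial with fibre $\mC\times\mC^2$. The same holds for
\[
\pi:\Aux'\times\Pd\to\Aux\times\Pd .
\]
Therefore $\pi^*$ is an isomorphism in cohomology, $\pi^{-1}$ commutes with closures, and $\pi^*[Z]=[\pi^{-1}Z]$ for every closed subvariety $Z$.

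On $\Aux'$ the functions $l(v)$ and $\det(y,u,v)$ have no zeros. By (A) we get $L+V=0$ and $Y+U+V=0$, that is
\begin{equation}\label{EqUV}
V=-L,\qquad U=X-E .
\end{equation}

\subsection{Coordinates on the stratum of curves with one multiple point}
Let $r,s,t$ be the linear forms dual to the basis $y,u,v$ of $\mC^3$, and put
\[
w=s(x)\,r-r(x)\,s .
\]
Since $t(x)=0$ and $x\ne0$, the form $w$ is never zero. We have
\[
l=\{t=0\},\qquad x=\{t=w=0\},\qquad y=\{t=s=0\}.
\]
In particular $w$ and $s$ are coprime if and only if $x\ne y$.

Expand $f=\sum_{j=0}^d t^jf_j(r,s)$. For a point $z=\{t=\lambda=0\}$, where $\lambda$ is a non-zero linear form in $r,s$, we have
\begin{equation}\label{EqDiv}
\mult_zf\ge a\quad\Longleftrightarrow\quad \lambda^{a-j}\text{ divides }f_j\text{ for all }j<a .
\end{equation}
Indeed, complete $\lambda$ to a basis $\lambda,\mu$ of the linear forms in $r,s$. Then $t/\mu$ and $\lambda/\mu$ are affine coordinates centered at $z$. So $\mult_zf$ is the least $j+k$ for which $t^j\lambda^k\mu^{d-j-k}$ occurs in $f$.

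\begin{Lemma}\label{LemCoord}
Let $d\ge p+1$ and $m_j=\max(p+1-j,0)$. Over every point of $\Aux'$ the forms
\[
b_{ij}=t^j\,w^{m_j}\,s^i\,r^{d-i-j-m_j},\qquad i,j\ge0,\quad i+j+m_j\le d,
\]
are a basis of the space of forms of degree $d$ with $\mult_xf\ge p+1$. The coordinates $c_{ij}$, defined by $f=\sum c_{ij}b_{ij}$, are homogeneous functions on $\pi^{-1}M$, and in cohomology
\begin{equation}\label{EqDeg}
\deg c_{ij}=F+(d-i-j)Y+iX-jL-(i+m_j)E .
\end{equation}
\end{Lemma}

\begin{proof}
By \eqref{EqDiv} the condition at $x$ says that $w^{m_j}$ divides $f_j$ for all $j$. This gives the basis, and $c_{0j},c_{1j},\dots$ are the coefficients of the binary form $f_j/w^{m_j}$. The $b_{ij}$ depend regularly on the vectors $x,y,u,v$ and are everywhere independent. So the $c_{ij}$ are regular, by Cramer's rule.

When a basis vector is multiplied by a scalar, the dual form is divided by this scalar. Hence, as functions of $x,y,u,v$, the forms $r,s,t,w$ are homogeneous of degrees $-Y$, $-U$, $-V$, $X-Y-U$. So $b_{ij}$ is homogeneous. By the uniqueness of the expansion $c_{ij}$ is homogeneous too, of degree
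\[
F-\deg b_{ij}=F+(d-i-j)Y+iU+jV-m_j(X-U).
\]
Now substitute \eqref{EqUV}.
\end{proof}

\section{The formula and examples}

\subsection{Two ordinary multiple points}\label{SecTwo}

\begin{Theorem}\label{ThmMain}
Let $p\ge q\ge0$ and $d\ge p+q+1$. Then $\tSi_{p,q}$ is a projective subbundle of $\Aux\times\Pd$, in particular it is smooth. Its class in $H^*(\mP^2_x\times\mP^2_y\times\tP^2_l\times\Pd,\mathbb{Z})$ is
\begin{multline*}
[\tSi_{p,q}]=(L+X)(L+Y)\big(F+(d-p)X\big)^{\binom{p+2}{2}}\\
\times\prod_{i=0}^q\prod_{j=0}^{q-i}\Big(F+(d-i-j)Y+iX-jL-(p+1+i-j)E\Big).
\end{multline*}
\end{Theorem}

\begin{Corollary}\label{CorDegree}
Let in addition $q\ge1$. Then $\deg\lSi_{p,q}$ is obtained from this product by putting $F=1$ and taking the coefficient of $X^2Y^2L^2$, divided by $2$ if $p=q$.
\end{Corollary}

\begin{proof}[Proof of the theorem]
If $i+j\le q$, then $m_j=p+1-j$ and $i+j+m_j\le p+q+1\le d$, so the coordinate $c_{ij}$ is defined. Consider the intersection of coordinate hyperplanes
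\[
Z=\{c_{ij}=0\text{ for }i+j\le q\}\subset\pi^{-1}M .
\]
It is transversal, and $Z$ is a projective bundle over $\Aux'$ (every fibre contains $t^d$). In particular $Z$ is closed and irreducible.

Let $x\ne y$ and $\mult_xf\ge p+1$. By \eqref{EqDiv}, the condition $\mult_yf\ge q+1$ says that $s^{q+1-j}$ divides $f_j$ for all $j\le q$. As $s$ and $w$ are coprime, we may replace here $f_j$ by $f_j/w^{m_j}$. So the condition says exactly that $c_{ij}=0$ for $i+j\le q$. The irreducible variety $Z$ is the closure of its part over $x\ne y$, and therefore
\[
Z=\pi^{-1}\tSi_{p,q}.
\]

Restricting to local sections of $\Aux'\to\Aux$, we see that $\tSi_{p,q}$ is a projective subbundle. By (B),
\[
\pi^*[\tSi_{p,q}]=\pi^*[M]\prod_{i+j\le q}\deg c_{ij}.
\]
Since $\pi^*$ is injective, \eqref{EqOne} and \eqref{EqDeg} give the class of $\tSi_{p,q}$ in $\Aux\times\Pd$. By the projection formula, the pushforward to the product of projective spaces multiplies it by \eqref{EqAux}.
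\end{proof}

\begin{proof}[Proof of the corollary]
We check that the general curve in a fibre over $x\ne y$ belongs to $\Si_{p,q}$. Take $u=x$. The fibre is spanned by the monomials $r^ks^it^j$ of degree $d$ with $k\le d-q-1$ and $i\le d-p-1$.

Suppose $d\ge p+q+2$ (here $q=0$ is allowed too). The system contains $t^d$ and $r^{p+1}s^{d-p-1}$, so by Bertini's theorem its general member is smooth off $x,y$. It also contains all the monomials with $k=d-q-1$ and all those with $i=d-p-1$. So the tangent cones at $y$ and at $x$ are general, and both points are ordinary.

If $d=p+q+1$, every monomial is divisible by $t$, and the previous case applies to the residual system, with $d-1,p-1,q-1$. The general residual curve is not tangent to $l$ at $x$ or $y$, so it meets $l$ there with multiplicities $p$ and $q$. Having degree $p+q$, it meets $l$ nowhere else. Hence its union with $l$ belongs to $\Si_{p,q}$.

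Conversely, a curve of $\Si_{p,q}$ has exactly one lifting with $x\ne y$ if $p>q$, and exactly two if $p=q$. So $\tSi_{p,q}$ maps onto $\lSi_{p,q}$ with degree $1$, respectively $2$. The pushforward to $\Pd$ extracts the coefficient of $X^2Y^2L^2$.
\end{proof}

\begin{Remark}\label{RemAll}
The inequalities $p\ge q$ and $d\ge p+q+1$ served only to evaluate $m_j$ and to list the coordinates with $i+j\le q$. For arbitrary $p,q\ge0$ and $d>\max(p,q)$ the same proof gives the theorem with the double product replaced by
\[
\prod_{\substack{i,j\ge0,\ i+j\le q\\ i+j+m_j\le d}}\Big(F+(d-i-j)Y+iX-jL-(i+m_j)E\Big).
\]
If $q\le p<d\le p+q$, the factor with $(i,j)=(q,0)$ is absent, so the codimension of $\tSi_{p,q}$ is smaller than in the theorem. Thus the bound $d\ge p+q+1$ cannot be improved.
\end{Remark}

\subsection{The collision of the two points}\label{SecCollision}
For $x=y$ the form $w$ is proportional to $s$. Hence, in the chart $r=1$, the fibre of $Z$ is spanned by the monomials $s^kt^j$ of degree at most $d$ with
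\[
k\ge\max(p+1-j,0)+\max(q+1-j,0).
\]
For $p\ge q$ and $d\ge p+q+2$ their Newton diagram joins the points $(p+q+2,0)$, $(p-q,q+1)$ and $(0,p+1)$. This is the known limit of two multiple points, cf. \cite{Hir} and \cite[\S2.3.3]{Ker}.

\subsection{Splitting off the line}\label{SecChip}
Under the assumptions of Theorem \ref{ThmMain}, let $\Xi\subset\tSi_{p,q}$ be the locus where $l$ is a component of the curve. It is defined by $f_0=0$, i.e. by the remaining coordinates $c_{i0}$, $q+1\le i\le d-p-1$. So its class is given by (B) and \eqref{EqDeg}. By Remark \ref{RemAll} we may also exchange the roles of $(x,p)$ and $(y,q)$. The result is then the relation of \cite[Theorem 4.5]{Ker}:
\[
[\Xi]=[\tSi_{p,q}]\prod_{k=p+1}^{d-q-1}\Big(F+(d-k)X+kY-(k+q+1)E\Big).
\]

\appendix
\section{Some numerical results}
By \eqref{EqAux} the non-zero intersection numbers of $X,Y,L$ on $\Aux$ are
\[
X^2Y^2=X^2YL=XY^2L=XYL^2=1 .
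\]
Take $q=1$ and write $m=d-p$, $n=\binom{p+2}{2}$. Without the term $F$, the three factors of the double product are
\begin{gather*}
(m-1)Y+(p+1)L-(p+1)X,\qquad (m-3)Y+(p+2)L-(p+1)X,\\
(m-1)Y+(p-1)L-pX .
\end{gather*}
Their elementary symmetric functions $e_2,e_3$ satisfy
\[
X^2e_2=3(d-1)^2-p(3p+4),\qquad Xe_3=p(5p+6)-p(3p+4)m .
\]
Therefore, for $p>1$ and $d\ge p+2$,
\[
\deg\lSi_{p,1}=\binom n2m^2\Big(3(d-1)^2-p(3p+4)\Big)+nmp\Big(5p+6-(3p+4)m\Big),
\]
and for $p=1$ one takes half of this number. This agrees with \cite[Appendix A]{Ker}.
\begin{itemize}
\item For $p=1$, $d=4$ we get the classical $225$ binodal quartics through $12$ points.
\item For $p=1$, $d=3$, a case with $d=p+q+1$, we get $21=\binom72$. This is the number of unions of a line and a conic through $7$ points.
\item For $p=2$, $d=4$, again with $d=p+q+1$, we get $324$. These curves pass through $9$ points and consist of a nodal cubic and a line through its node. There are $12$ nodal cubics through $8$ points, and $6$ through $7$ points with the node on a given line. So the direct count is $9\cdot12+\binom92\cdot6=324$.
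\end{itemize}

\end{document}
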